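\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\AAA}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\title{Stabilization of the nonlinear system of magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a clamped, conducting, nonlinearly elastic body in a uniform magnetic field, the Joule effect being the only dissipation. We prove that small smooth data give global smooth solutions, which decay faster than any power of time. The body is an arbitrary smooth bounded domain of $\RR^3$, and the material may be anisotropic. We need only one algebraic condition, relating the field to the acoustic tensor, and we show that our decay estimate fails without it. The main step is an observability inequality for elastic waves. To prove it, we extend the waves by zero and combine two components of the system so that their boundary terms cancel.
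\end{abstract}
\maketitle

\section{Introduction}

\subsection{The system of magnetoelasticity}
Let $\Omega\subset\RR^3$ be a bounded connected open set, with $C^\infty$ boundary $\Gamma$ and outer unit normal $n$. It is filled by a homogeneous elastic conductor, clamped along $\Gamma$ and placed in a constant magnetic field $B\neq0$. We denote by $y-u(t,y)$ the rest position of the particle located at $y$ at time $t$, and by $B+h$ the total field. The deformation gradient, density, velocity and stress are
\[
F=(I-\nabla u)^{-1},\quad \rho=\det(I-\nabla u),\quad v=F\partial_tu,\quad \sigma=\rho\,W'(F)F^{T},
\]
where the stored energy $W$ is a smooth function near the identity matrix. The equations of motion in $(0,\infty)\times\Omega$ are
\begin{equation}\label{NL}
\begin{gathered}
\rho\,(\partial_tv+v\cdot\nabla v)=\dv\sigma+\kappa\curl h\wedge(B+h),\\
\beta\partial_th+\curl\curl h=\beta\curl\big(v\wedge(B+h)\big),\qquad \dv h=0,
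\end{gathered}
\end{equation}
with constants $\kappa,\beta>0$, and the boundary conditions are
\begin{equation}\label{BC}
u=0,\qquad h\cdot n=0,\qquad \curl h\wedge n=0\qquad\text{on }\Gamma .
\end{equation}
Throughout the paper we assume strong ellipticity at rest: the acoustic tensor
\[
A(\xi)_{ij}=\sum_{a,b}\frac{\partial^2W}{\partial F_{ia}\partial F_{jb}}(I)\,\xi_a\xi_b
\]
is positive definite for $\xi\neq0$. The linearization of \eqref{NL} at $(u,h)=(0,0)$ is
\begin{equation}\label{LIN}
\begin{gathered}
\partial_t^2u-A(\nabla)u=\kappa\curl h\wedge B,\\
\beta\partial_th+\curl\curl h=\beta\curl(\partial_tu\wedge B),\qquad\dv h=0.
\end{gathered}
\end{equation}
In the isotropic case $A(\nabla)=\mu\Delta+(\lambda+\mu)\nabla\dv$ is the Lam\'e operator.

Without the magnetic field, \eqref{NL} is a quasilinear hyperbolic system. Its small solutions may develop singularities even in $\RR^3$ \cite{Jo}, and in a bounded domain there is no dispersion to help. The goal of this paper is to decide whether the resistivity is enough to keep the motion smooth and bring the body to rest. The difficulty is that it acts on $u$ only through $\curl(\partial_tu\wedge B)$, which vanishes for every displacement parallel to $B$.

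Earlier work on decay concerns mostly the isotropic linear system. Perla Menzala and Zuazua \cite{PZ} proved that its energy tends to zero when $\Omega$ is simply connected. Polynomial rates in special domains are due to Mu\~noz Rivera and Racke \cite{MR} and to Mu\~noz Rivera and Santos \cite{MS}. Our starting point is the work of Duyckaerts \cite{Du}, on simply connected domains whose boundary has no contact of infinite order with its tangents. He characterized uniform decay in terms of rays, and showed that it fails in a ball. He also proved polynomial decay, with an exponent depending on the order of contact. His proof uses the boundary defect measures of Burq and Lebeau \cite{BL}.

The nonlinear results we know in bounded domains concern a semilinear model, which keeps the quadratic magnetic terms but has linear elasticity. Botsenyuk \cite{Bo1,Bo2} constructed weak solutions, and global strong solutions for small data; see also Oliveira \cite{Ol}. In that model the nonlinear terms are absorbed by the Joule dissipation, and no decay of $u$ is needed. The elastic nonlinearity of \eqref{NL} cannot be absorbed in this way. For the related system of thermoelasticity, whose linear decay is studied in \cite{LZ,BL}, Jiang, Mu\~noz Rivera and Racke \cite{JMR} obtained global small solutions under radial symmetry. For conducting fluids with partial dissipation, stabilization by a magnetic field is known in particular geometries, such as a strip \cite{WX} or a torus with a Diophantine field \cite{CZZ}. To our knowledge, global existence for \eqref{NL}--\eqref{BC} was not known in any bounded three-dimensional domain.

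\subsection{Nonlinear stability}
Our condition is
\begin{equation}\label{C}\tag{C}
\text{there exists }\xi\in\RR^3\text{ such that }\big(A(\xi)B\big)\wedge B\neq0 .
\end{equation}
It means that, in at least one direction of propagation, no plane elastic wave is polarized along $B$.

Let $H$ be the closure in $L^2(\Omega)^3$ of $\{\curl\varphi:\varphi\in C_0^\infty(\Omega)^3\}$. If $\Omega$ is simply connected, $H$ consists of all divergence-free fields tangent to $\Gamma$. In general one must add that the fluxes through the handles of $\Omega$ vanish. These fluxes are conserved, so this restriction is needed for $h$ to tend to zero.

The equations determine all time derivatives of $(u,h)$ at $t=0$ from the data $(u,\partial_tu,h)|_{t=0}$. We call the data \emph{admissible} if they are smooth on $\overline\Omega$, if $h(0)\in H$, and if these derivatives, of every order $\geq0$, satisfy \eqref{BC}. For example, small data with $u(0),\partial_tu(0),\varphi\in C_0^\infty(\Omega)^3$ and $h(0)=\curl\varphi$ are admissible. We set
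\[
Z=(\partial_tu,\nabla u,h).
\]

\begin{maintheo}\label{th1}
Let $\Omega$ be a bounded connected domain of $\RR^3$ with smooth boundary.

{\bf a)} Assume \eqref{C}. There exist $\eps_0,C>0$ with the following property. For all admissible data such that $\eps:=\|Z(0)\|_{H^{240}}\le\eps_0$, the problem \eqref{NL}--\eqref{BC} has a unique solution in $C^\infty([0,\infty)\times\overline\Omega)$, and
\begin{equation}\label{main}
\|Z(t)\|_{H^{80}}+(1+t)^3\|Z(t)\|_{L^2}\le C\eps,\qquad t\ge0 .
\end{equation}
Furthermore, $(u,h)$ and each of its derivatives is $O(t^{-p})$ as $t\to\infty$, uniformly on $\overline\Omega$, for every $p$.

{\bf b)} If \eqref{C} fails, there are no constants $\eps_0,C$ for which all admissible data with $\eps\le\eps_0$ have a global solution satisfying \eqref{main}.
\end{maintheo}

\begin{rem}
For an isotropic material, \eqref{C} is equivalent to $\lambda+\mu\ne0$. For a cubic crystal it holds for every $B\neq0$ if $c_{12}+c_{44}\neq0$, since the coefficients of $\xi_1\xi_2$ and $\xi_1\xi_3$ in $A(\xi)$ then have no common eigenvector. No condition is imposed on the derivatives of $W$ of order three or more, on the size of $B$, or on the shape and topology of $\Omega$.
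\end{rem}

\begin{rem}
The Shizuta--Kawashima condition \cite{SK} requires plane waves to be damped in \emph{every} direction. It fails for all isotropic materials, when $\xi$ is parallel or orthogonal to $B$. Condition \eqref{C} asks for damping in \emph{one} direction.
\end{rem}

\subsection{Polynomial decay}
Theorem \ref{th1} rests on the same alternative for the linear system. We write \eqref{LIN}, \eqref{BC} as $\partial_tV+\AAA V=0$, with $V=(u,\partial_tu,h)$ in the energy space $X=H_0^1\times L^2\times H$ (see paragraph \ref{prelim}).

\begin{maintheo}\label{th2}
Let $\Omega$ be as in Theorem \ref{th1}.

{\bf a)} If \eqref{C} holds, then for every integer $k\geq1$,
\[
\|e^{-t\AAA}V_0\|_X\le C_k(1+t)^{-k/12}\|\AAA^kV_0\|_X,\qquad V_0\in D(\AAA^k),\ t\ge0.
\]

{\bf b)} If \eqref{C} fails, there is an infinite-dimensional space of solutions with constant energy.
\end{maintheo}

\begin{rem}
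The exponent $1/12$ and the Sobolev indices of Theorem \ref{th1} are not meant to be optimal. For isotropic bodies with contacts of low order, \cite{Du} gives a better linear rate. What we need is a polynomial rate for all domains and all materials satisfying \eqref{C}.
\end{rem}

The idea of the proof is the following. An undamped vibration has the form $\phi B$, and the scalar function $\phi$ then solves two second order equations. When $\phi$ is extended by zero, each equation acquires a single layer on $\Gamma$, and the two layers are proportional. A combination of the equations with a variable coefficient therefore holds in all of $\RR^3$, without any boundary term. Its bicharacteristics escape to infinity, except possibly for one direction of propagation, which we treat separately. In this way we never have to follow a ray through a glancing point.

In section \ref{s2} we reduce Theorem \ref{th2}\,a) to a scalar inequality, which is proved in section \ref{s3}. Section \ref{s4} contains the proof of Theorem \ref{th1}\,a). There we estimate time derivatives first and recover space derivatives by ellipticity, as in Dafermos and Hrusa \cite{DH}. We also combine the boundedness of a high norm with the decay of a low one, as in Guo and Tice \cite{GT}. Part b) of both theorems is proved in section \ref{s5}. Two auxiliary lemmas are left to the appendix.

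\section{Observability inequality for the system of elasticity}\label{s2}

\subsection{Notations and preliminary results}\label{prelim}
We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and scalar product of $L^2(\Omega)$, for any number of components. Set
\[
L=A(\nabla),\qquad Rw=\curl(w\wedge B)=(B\cdot\nabla)w-(\dv w)B .
\]
By Plancherel's formula, $(-Lu,u)\simeq\|\nabla u\|^2$ on $H_0^1$. The operator $-L$, with domain $H^2\cap H_0^1$, is positive and self-adjoint, with compact inverse. The same holds on $H$ for
\[
M=\curl\curl,\qquad D(M)=\{h\in H\cap H^2:\ \curl h\wedge n=0\text{ on }\Gamma\},
\]
whose form domain is $H\cap H^1$. On the respective domains, we have the classical estimates, together with the corresponding regularity statements (see \cite[Appendix I]{Te} and \cite{Sc} for $M$):
\begin{equation}\label{ell}
\|u\|_{H^{k+2}}\le C_k\|Lu\|_{H^k},\quad \|h\|_{H^1}\le C\|\curl h\|,\quad \|h\|_{H^{k+2}}\le C_k\|Mh\|_{H^k}.
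\end{equation}
If $w\in H^1$ and $w\wedge n=0$ on $\Gamma$, then $\curl w\in H$ and $(\curl w,h)=(w,\curl h)$ for $h\in H^1$.

We endow $X$ with the norm $\|(u,w,h)\|_X^2=(-Lu,u)+\|w\|^2+\kappa\|h\|^2$, and set
\[
\AAA(u,w,h)=\big(-w,\ -Lu-\kappa\curl h\wedge B,\ \beta^{-1}Mh-Rw\big)
\]
on $D(\AAA)=(H^2\cap H_0^1)\times H_0^1\times D(M)$. The coupling terms cancel in the energy identity:
\begin{equation}\label{diss}
\operatorname{Re}(\AAA V,V)_X=\kappa\beta^{-1}\|\curl h\|^2 .
\end{equation}
Solving successively for $w$, $h$ and $u$ shows that $\AAA$ has a compact inverse. Thus $\AAA$ is maximal accretive, and $e^{-t\AAA}$ is a contraction semigroup.

\subsection{Results}
We identify a real symmetric matrix $Q$ with the quadratic form $Q(\xi)=Q\xi\cdot\xi$.

\begin{prop}\label{scalar}
Let $Q\neq0$ be a real quadratic form on $\RR^3$. There exists $C>0$ such that for all $\omega\in\RR$ and all scalar $\phi\in H^2\cap H_0^1(\Omega)$,
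\[
\|\phi\|\le C(1+|\omega|)\big(\|(\Delta+\omega^2)\phi\|+\|Q(\nabla)\phi\|\big).
\]
\end{prop}

\begin{rem}
The regularity of $\Gamma$ matters. The inequality is false in the cube $(0,\pi)^3$, as shown by $\phi=\sin y_1\sin y_2\sin y_3$ and $Q(\xi)=\xi_1^2-\xi_2^2$.
\end{rem}

\begin{prop}\label{obs}
Assume \eqref{C}. For all $\omega\in\RR$ and all $u\in (H^2\cap H_0^1)^3$,
\[
\|u\|\le C(1+|\omega|)^5\big(\|(L+\omega^2)u\|+\|Ru\|_{H^{-1}}\big).
\]
\end{prop}

\subsection{Proof of proposition \ref{obs}}
We admit Proposition \ref{scalar} for the moment. Choose orthonormal coordinates with $B=|B|e_1$, and write $u=(u_1,u')$, $f=(L+\omega^2)u$, $\Lambda=1+|\omega|$. By \eqref{C}, one of the forms $A_{j1}(\xi)$, $j\in\{2,3\}$, is not zero. A linear change of variables turns $A_{11}(\nabla)$ into $\Delta$. Proposition \ref{scalar}, applied to the lines $1$ and $j$ of the system, therefore gives
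\begin{equation}\label{u1}
\|u_1\|\le C\Lambda\big(\|f\|+\Lambda^2\|u'\|+\|u'\|_{H^2}\big).
\end{equation}
The last two components of $Ru$ are $|B|\partial_1u'$. By Poincar\'e's inequality, $\|u'\|\le C\|Ru\|$.

Suppose first that $\|u\|=1$ and that $u$ is a combination of eigenfunctions of $-L$ with eigenvalues at most $2\Lambda^2$. Then $\|u\|_{H^{16}}\le C\Lambda^{16}$ by \eqref{ell}. Set $\delta=\Lambda^5(\|f\|+\|Ru\|_{H^{-1}})$. We must bound $\delta$ from below, and may assume $\delta\le1$. By interpolation,
\begin{gather*}
\|u'\|\le C\|Ru\|_{H^{-1}}^{15/16}\|Ru\|_{H^{15}}^{1/16}\le C\delta^{15/16}\Lambda^{-7/2},\\
\|u'\|_{H^2}\le C\|u'\|^{7/8}\|u'\|_{H^{16}}^{1/8}\le C\delta^{3/4}\Lambda^{-1}.
\end{gather*}
With \eqref{u1} this gives $1\le\|u_1\|+\|u'\|\le C\delta^{3/4}$, as required.

In general, write $u=u_-+u_+$, where $u_-$ is the spectral projection of $u$ on $[0,2\Lambda^2]$. Then $\|(L+\omega^2)u_-\|\le\|f\|$, $\|u_+\|\le\|f\|$ and $\|Ru_+\|_{H^{-1}}\le C\|f\|$. It remains to apply the first case to $u_-$. \qed

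\subsection{Polynomial decay}
We now prove Theorem \ref{th2}\,a). Let $V=(u,w,h)\in D(\AAA)$, $\omega\in\RR\setminus\{0\}$, and $(i\omega+\AAA)V=G=(G_1,G_2,G_3)$. Then $w=i\omega u-G_1$ and
\begin{gather*}
f:=(L+\omega^2)u=-i\omega G_1-G_2-\kappa\curl h\wedge B,\\
i\omega Ru=i\omega h+\beta^{-1}\curl\curl h+RG_1-G_3 .
\end{gather*}
By \eqref{diss}, $\|\curl h\|^2\le C\|G\|_X\|V\|_X$. If $G=0$, we obtain $h=0$, then $u=0$ by Proposition \ref{obs}. So $\AAA$ has no spectrum on $i\RR$.

For $|\omega|\ge1$, the two equations give
\[
\|f\|+\|Ru\|_{H^{-1}}\le C\big(|\omega|\,\|G\|_X+\|\curl h\|\big).
\]
Using $(-Lu,u)=\omega^2\|u\|^2-(f,u)$ and Proposition \ref{obs}, we find
\begin{align*}
\|V\|_X&\le C\big(|\omega|\,\|u\|+\|f\|+\|G\|_X+\|\curl h\|\big)\\
&\le C|\omega|^7\|G\|_X+C\omega^6\|G\|_X^{1/2}\|V\|_X^{1/2}.
\end{align*}
Hence $\|(i\omega+\AAA)^{-1}\|\le C\omega^{12}$.

We use the theorem of Borichev and Tomilov \cite[Theorem 2.4]{BT}. It states that if $e^{-t\AAA}$ is a bounded semigroup on a Hilbert space, if $\AAA$ has no spectrum on $i\RR$, and if $\|(i\omega+\AAA)^{-1}\|=O(|\omega|^\alpha)$ as $|\omega|\to\infty$, then $\|e^{-t\AAA}\AAA^{-1}\|=O(t^{-1/\alpha})$. Since $e^{-t\AAA}\AAA^{-k}=(e^{-t\AAA/k}\AAA^{-1})^k$, the proof is complete. \qed

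\section{Proof of the scalar inequality}\label{s3}

We may take $\phi$ real and $\omega\geq0$. If $Q$ is semi-definite, there are a unit vector $e$ and $c>0$ such that $|(Q(\nabla)\phi,\phi)|\ge c\|e\cdot\nabla\phi\|^2$, and Poincar\'e's inequality gives the result. We thus assume that $Q$ is indefinite, so that its rank is $2$ or $3$.

We argue by contradiction. There are then sequences $\phi_k$, $\omega_k$ such that
\begin{equation}\label{contra}
\|\phi_k\|=1,\qquad(1+\omega_k)\big(\|(\Delta+\omega_k^2)\phi_k\|+\|Q(\nabla)\phi_k\|\big)\longrightarrow0 .
\end{equation}

\subsection{Low frequencies}
If a subsequence of $(\omega_k)$ is bounded, compactness gives a non-zero $\phi\in H_0^1$, smooth on $\overline\Omega$, with $(\Delta+\omega^2)\phi=Q(\nabla)\phi=0$. We rule this out by eliminating one variable. For related uniqueness theorems for the Lam\'e system, see \cite{SZ,Zu}.

Choose orthonormal coordinates in which $Q=\operatorname{diag}(q_1,q_2,q_3)$, with $q_1\ge q_2\ge q_3$ and $q_1>q_3$. The operator
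\[
q_1(\Delta+\omega^2)-Q(\nabla)=(q_1-q_2)\partial_2^2+(q_1-q_3)\partial_3^2+q_1\omega^2
\]
annihilates both $\partial_1\phi$ and $\theta(y_1)\phi$, for every smooth $\theta$. Green's formula for these two functions reads
\[
\int_\Gamma\theta(y_1)\,n_1\big((q_1-q_2)n_2^2+(q_1-q_3)n_3^2\big)|\partial_n\phi|^2=0 .
\]
Let $l=\max_{\overline\Omega}y_1$. For small $\delta>0$ we have $n_1>0$ on the cap $\Gamma\cap\{y_1>l-\delta\}$. Taking $\theta\ge0$ positive exactly on $(l-\delta,\infty)$, we get $n_3\partial_n\phi=0$ on this cap.

The function $n_3$ does not vanish identically on the cap. Otherwise $e_3$ would be tangent to it, and $\Gamma$ would contain a whole line parallel to $e_3$. So the Cauchy data of $\phi$ vanish on a non-empty open subset of $\Gamma$. By unique continuation $\phi=0$, a contradiction.

\subsection{Wave front sets}
From now on $\hbar=1/\omega_k\to0$. We omit the index $k$ and write $D=-i\nabla$.

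Let $w$ be a sequence of distributions on $\RR^3$, supported in a fixed compact set, and bounded by a power of $\hbar^{-1}$ in some Sobolev space. We define the closed set $\WF^s(w)\subset\RR^3_y\times\RR^3_\xi$ as follows: a point is outside $\WF^s(w)$ if there is $a\in C_0^\infty(\RR^6)$, non-zero at this point, such that $\|a(y,\hbar D)w\|_{L^2}=o(\hbar^s)$. These sets increase with $s$.

Let $p(y,\xi)$ be real and polynomial in $\xi$, with smooth coefficients, and let $P=p(y,\hbar D)$. We use two standard facts, which are the elliptic estimate and the propagation of singularities \cite[Theorems E.33 and E.47]{DZ}.
\begin{itemize}
\item[(W1)] $\WF^s(Pw)\subset\WF^s(w)\subset\WF^s(Pw)\cup\{p=0\}$.
\item[(W2)] A compact arc of an integral curve of the Hamiltonian field $H_p$ which does not meet $\WF^{s+1}(Pw)$ is either contained in $\WF^s(w)$ or disjoint from it.
\end{itemize}

\subsection{Cancellation of the boundary terms}
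By \eqref{contra}, the functions
\[
f_0=(\hbar^2\Delta+1)\phi,\qquad f_1=\hbar^2Q(\nabla)\phi
\]
are $o(\hbar^3)$ in $L^2(\Omega)$. In particular $\|\hbar\nabla\phi\|\to1$. Let $Y$ be a smooth real vector field. Multiplying $f_0$ by $2Y\cdot\nabla\phi+(\dv Y)\phi$ gives Rellich's identity
\begin{equation}\label{rellich}
\int_\Gamma(Y\cdot n)|\hbar\partial_n\phi|^2=2\sum_{i,j}\int_\Omega\partial_iY_j\,(\hbar\partial_i\phi)(\hbar\partial_j\phi)+o(1).
\end{equation}
Thus $\hbar\partial_n\phi$ is bounded in $L^2(\Gamma)$.

As in \cite{GL}, we extend all functions by zero outside $\Omega$, and denote the extension by a tilde. Let $S=\hbar^2(\partial_n\phi)\,\delta_\Gamma$, where $\delta_\Gamma$ is the surface measure. Fix a real $q\in C_0^\infty(\RR^3)$ equal to $Q(n)$ on $\Gamma$. Since $\phi$ vanishes on $\Gamma$, the jump formula gives
\begin{equation}\label{jump}
(\hbar^2\Delta+1)\tphi=\tilde f_0-S,\qquad \hbar^2Q(\nabla)\tphi=\tilde f_1-qS .
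\end{equation}

\begin{lem}\label{escape}
If $|\xi|=1$ and $Q\xi\neq0$, then $(y,\xi)\notin\WF^2(\tphi)$ for all $y\in\RR^3$.
\end{lem}

\begin{proof}
Let $p(y,\xi)=Q(\xi)+q(y)(1-|\xi|^2)$. By \eqref{jump},
\[
p(y,\hbar D)\tphi=q\tilde f_0-\tilde f_1=o(\hbar^3)\quad\text{in }L^2(\RR^3).
\]
If $Q(\xi)\neq0$, the lemma follows from (W1). Assume $Q(\xi)=0$. Along the integral curve of $H_p$ through $(y,\xi)$, the frequency $\xi$ is constant, because $|\xi|=1$. Moreover $\dot y=2Q\xi-2q(y)\xi$. Hence
\[
\frac d{ds}\,(y\cdot Q\xi)=2|Q\xi|^2>0 .
\]
The curve therefore leaves $\overline\Omega$, which contains the support of $\tphi$. We conclude by (W2).
\end{proof}

Set $\Sigma=\{\xi:|\xi|=1,\ Q\xi=0\}$. Let $H^s_\hbar$ be the Sobolev space with norm $\|(1-\hbar^2\Delta)^{s/2}\cdot\|_{L^2(\RR^3)}$.

\begin{lem}\label{conc}
If $\chi\in C_0^\infty(\RR^3)$ equals $1$ near $\Sigma$, then $(1-\chi(\hbar D))\tphi\to0$ in $H^1_\hbar$.
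\end{lem}

\begin{proof}
The trace inequality $\|w\|_{L^2(\Gamma)}\le C\hbar^{-1/2}\|w\|_{H^1_\hbar}$ gives $\|S\|_{H^{-1}_\hbar}\le C\hbar^{1/2}$. Let $\chi_1\in C_0^\infty$ be equal to $1$ near the unit sphere. By the first equation of \eqref{jump}, $(1-\chi_1(\hbar D))\tphi\to0$ in $H^1_\hbar$, and $\WF^0(\tphi)\subset\{|\xi|=1\}$.

Lemma \ref{escape} then shows that $\WF^0(\tphi)\subset\overline\Omega\times\Sigma$. Since $\tphi$ has fixed compact support and $(1-\chi)\chi_1$ is compactly supported away from $\Sigma$, we also have $((1-\chi)\chi_1)(\hbar D)\tphi\to0$ in $H^1_\hbar$.
\end{proof}

If $Q$ is invertible, $\Sigma$ is empty. Taking $\chi=0$, we contradict $\|\phi\|=1$, and the proof is complete in this case.

\subsection{Forms of rank two}
We choose orthonormal coordinates $y=(y',y_3)$ such that $\ker Q=\RR e_3$, and call $e_3$ the vertical direction. Then $\Sigma=\{\pm e_3\}$, and
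\[
Q(\xi)=(\ell_1\cdot\xi)(\ell_2\cdot\xi)
\]
with non-zero horizontal vectors $\ell_1,\ell_2$. Let $\Gamma_\pm=\{y\in\Gamma:n(y)=\pm e_3\}$.

We introduce $\psi=\ell_2\cdot\nabla\tphi$, without a factor $\hbar$, and the relatively closed subset of $\Omega$
\[
K=\big\{y\in\Omega:\ (y,\xi)\in\WF^0(\tphi)\cup\WF^0(\psi)\text{ for some }\xi\in\Sigma\big\}.
\]
By (W1), both $\WF^0(\tphi)$ and $\WF^0(\psi)=\WF^1(\hbar\psi)$ are contained in $\WF^1(\tphi)$. By a \emph{vertical chord} we mean a maximal open vertical segment contained in $\Omega$.

\begin{lem}\label{K}
The set $K$ has the following properties.
\begin{enumerate}
\item[(i)] It is a union of vertical chords.
\item[(ii)] At each endpoint of a vertical chord contained in $K$, we have $n_3\in\{-1,0,1\}$.
\item[(iii)] Each point of $K$ is the midpoint of a non-trivial horizontal segment contained in $K$.
\item[(iv)] It contains a vertical chord whose upper endpoint is in $\Gamma_+$.
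\end{enumerate}
\end{lem}

\begin{proof}
(i) In $\Omega$ we have $(\hbar^2\Delta+1)\tphi=f_0$ and $(\hbar^2\Delta+1)\psi=\ell_2\cdot\nabla f_0$. The right-hand sides have empty $\WF^1$ over $\Omega$. By (W2), if $(y,\xi)\in\Omega\times\Sigma$ belongs to $\WF^0(\tphi)$ or to $\WF^0(\psi)$, so does $(z,\xi)$ for every $z$ in the vertical chord through $y$.

(ii) Let $y\in\Gamma$ be an endpoint with $0<|n_3(y)|<1$, and let $\xi\in\Sigma$. The reflected vector $\xi^*=\xi-2(\xi\cdot n)n$ has length $1$ and is not vertical. By Lemma \ref{escape}, $(y,\xi^*)\notin\WF^2(\tphi)$. By \eqref{jump} and (W1), $(y,\xi^*)\notin\WF^2(S)$.

Let $d$ be a smooth function equal to the signed distance near $\Gamma$, and vanishing only on $\Gamma$. The product of $d$ and $S$ is zero. Applying (W2) with $p=d(y)$, we see that $\WF^2(S)$ is invariant under $\xi\mapsto\xi+sn(y)$. Thus $(y,\xi)\notin\WF^2(S)$.

The vertical line through $y$ crosses $\Gamma$ transversally, so it leaves $\overline\Omega$ on one side of $y$. By \eqref{jump} and (W2), $(z,\xi)\notin\WF^1(\tphi)$ for $z$ on this line and close to $y$. This holds for both $\xi\in\Sigma$, so the chord is not contained in $K$.

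(iii) Let $y\in K$, and let $\xi\in\Sigma$ be as in the definition of $K$. Suppose $(y,\xi)\in\WF^0(\psi)$. In $\Omega$ we have $\hbar\,\ell_1\cdot\nabla\psi=\hbar^{-1}f_1=o(\hbar^2)$. By (W2) with $p=\ell_1\cdot\xi$, we get $y+s\ell_1\in K$ for small $|s|$.

Otherwise $(y,\xi)$ belongs to $\WF^0(\tphi)$ but not to $\WF^1(\hbar\,\ell_2\cdot\nabla\tphi)$. By (W2) with $p=\ell_2\cdot\xi$, we get $y+s\ell_2\in K$ for small $|s|$.

(iv) Lemma \ref{conc}, with $\chi$ supported arbitrarily close to $\Sigma$, shows that $\|\hbar\nabla_{y'}\phi\|\to0$. Along a subsequence, $|\hbar\partial_3\tphi|^2dy$ thus converges weakly to a probability measure $\mm$ on $\overline\Omega$. Over a neighbourhood of a point of $\Omega\setminus K$, the set $\WF^0(\tphi)$ is empty. By Lemma \ref{conc} again, $\Omega\cap\supp\mm\subset K$.

Let $\zeta\in C^\infty(\RR^3)$ be such that $\zeta|_\Gamma$ vanishes near $\Gamma_+\cup\Gamma_-$. There is a smooth field $Y$ with $Y_3=\zeta$ which is tangent to $\Gamma$: take $Y'=-\zeta n_3n'/|n'|^2$ on $\Gamma$, and extend it. Then \eqref{rellich} gives
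\begin{equation}\label{d3m}
\int\partial_3\zeta\,d\mm=0 .
\end{equation}
First take $\zeta=\delta\,\theta(d/\delta)\,\partial_3d$, where $\theta\in C_0^\infty(\RR)$ and $\theta(s)=s$ near $0$. Letting $\delta\to0$, we get $\int_\Gamma n_3^2\,d\mm=0$. Therefore $\supp\mm$ has a point outside $\Gamma_+\cup\Gamma_-$.

Next, \eqref{d3m} shows that $\partial_3\mm=0$ in $\RR^3\setminus(\Gamma_+\cup\Gamma_-)$. The upward half-line from our point thus stays in $\supp\mm\subset\overline\Omega$ until it meets $\Gamma_+\cup\Gamma_-$, which it must do because $\Omega$ is bounded. It arrives from below and within $\overline\Omega$, so the meeting point is in $\Gamma_+$. The points just below it are in $\Omega\cap\supp\mm\subset K$, and (iv) follows from (i).
\end{proof}

\subsection{Conclusion of the proof}
Fix $\delta>0$ such that $y-sn(y)\in\Omega$ for all $y\in\Gamma$ and $0<s\le\delta$. The set
\[
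K_+=\{y\in\Gamma_+:\ y-\delta e_3\in K\}
\]
is compact. By (i), it consists of the points of $\Gamma_+$ which are upper endpoints of chords of $K$. By (iv), it is not empty. Choose $y\in K_+$ with $|y'|$ maximal.

Near $y$, the domain lies under the graph of a smooth function of $y'$, and $n_3>0$ on this graph. Apply (iii) at $y-se_3\in K$, with $s>0$ small. By the strict convexity of $|\cdot|^2$, there are points $z\in K$, arbitrarily close to $y-se_3$, with $|z'|>|y'|$. The vertical chord through $z$ is contained in $K$ and ends on the graph. By (ii), its upper endpoint is in $\Gamma_+$, hence in $K_+$. This contradicts the choice of $y$, and proves Proposition \ref{scalar}. \qed

\section{Sufficient condition}\label{s4}

In this section we assume \eqref{C} and prove Theorem \ref{th1}\,a). We write $\partial_0=\partial_t$, and $\partial^\gamma$ denotes a derivative in $(t,y)$. Repeated indices $i,j$ are summed from $0$ to $3$.

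\subsection{Symmetric form of the equations}
Consider the vectors $T_0=(1,v)$ and $T_a=(0,Fe_a)$, $a=1,2,3$, of $\RR_t\times\RR_y^3$, viewed also as derivations. Let $u''$ be the space-time Hessian of $u$. Differentiating $F=(I-\nabla u)^{-1}$ and $v=F\partial_tu$, we find
\[
T_0v=F\,u''(T_0,T_0),\qquad T_a(Fe_b)=F\,u''(T_a,T_b).
\]
By the Piola identity, $\rho^{-1}\dv\sigma=\sum_{a,b}W^{ab}\,T_a(Fe_b)$, where $W^{ab}$ is the matrix $\big(\partial^2W/\partial F_{ka}\partial F_{lb}\big)_{k,l}$ evaluated at $F$. After multiplication by $\rho^{-1}F^T$, the first equation of \eqref{NL} becomes
\[
F^TF\,u''(T_0,T_0)-\sum_{a,b}F^TW^{ab}F\,u''(T_a,T_b)=\kappa\rho^{-1}F^T\big(\curl h\wedge(B+h)\big).
\]
As $u''$ is symmetric, we may replace $W^{ab}$ by the symmetric matrix $\frac12(W^{ab}+W^{ba})$. Also,
\[
v\wedge(B+h)=\partial_tu\wedge B+((F-I)\partial_tu)\wedge B+(F\partial_tu)\wedge h.
\]
For small $Z$, the system \eqref{NL} is therefore equivalent to
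\begin{equation}\label{sys}
\begin{aligned}
\partial_t^2u-Lu-\kappa\curl h\wedge B&=-g^{ij}\partial_i\partial_ju+b\curl h+f,\\
\partial_th+\beta^{-1}Mh-R\partial_tu&=\curl(c\,\partial_tu+r),
\end{aligned}
\end{equation}
with $f=r=0$ and $(g,b,c)=\Phi(Z)$. Here $g^{ij}=g^{ji}$ are symmetric matrices, $b$ and $c$ are matrices, and $\Phi$ is a smooth function with $\Phi(0)=0$.

Set $L_g=L-\sum_{i,j\ge1}g^{ij}\partial_i\partial_j$. We fix $\eta_0>0$ so small that the following holds whenever $|g|\le\eta_0$. The operator $L_g$ is uniformly strongly elliptic, $\|(L-L_g)w\|\le\frac12\|Lw\|$ on $H^2\cap H_0^1$, $I+g^{00}\ge\frac12I$, and the energy
\[
\EE(u,h)=\tfrac12\|(u,\partial_tu,h)\|_X^2+\tfrac12(g^{00}\partial_tu,\partial_tu)-\tfrac12\sum_{i,j\ge1}(g^{ij}\partial_iu,\partial_ju)
\]
is uniformly equivalent to $\|Z\|^2$.

We multiply $\Phi$ by a cut-off function equal to $1$ near $0$, so that $\Phi$ has compact support and $|g|\le\eta_0$ everywhere. The solution constructed below will stay in the region where $\Phi$ is unchanged.

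\subsection{Notations}
For a smooth function $w(t,y)$, set
\[
|w(t)|_k=\sum_{|\gamma|\le k}\|\partial^\gamma w(t)\|,\qquad \nn w=\sup_{t\ge0}\big(|w(t)|_N+(1+t)^3|w(t)|_0\big),\qquad N=80.
\]
The embedding $H^2\subset L^\infty$ gives
\begin{equation}\label{prod}
\|\partial^\gamma w\,\partial^{\gamma'}w'\|\le C|w|_p|w'|_m\qquad\text{if }|\gamma|+|\gamma'|\le m\le p\text{ and }p\ge3 .
\end{equation}
Indeed, either $|\gamma|\le p-2$ or $|\gamma'|\le m-2$. In the chain rule for $\partial^\gamma\Phi(Z)$, at most one factor carries more than $|\gamma|/2$ derivatives. Hence
\begin{equation}\label{comp}
|\Phi(Z)|_0\le C|Z|_0,\qquad|\Phi(Z)|_k\le C\big(k,|Z|_{k-1}\big)\,|Z|_k\quad(k\ge6),
\end{equation}
where the last constant increases with $|Z|_{k-1}$.

We also need interpolation. On a time interval of length $1$, the numbers $a_m=\sup_t|w(t)|_m$ satisfy $a_m^2\le C_ma_{m-1}a_{m+1}$. This follows from Landau's inequality in $t$ and from $\|w\|_{H^1}^2\le C\|w\|\,\|w\|_{H^2}$. Consequently, if $T\geq1$ and $|w(t)|_k+(1+t)^p|w(t)|_0\le a$ on $[0,T]$, then
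\begin{equation}\label{interp}
|w(t)|_m\le Ca\,(1+t)^{-p(1-m/k)},\qquad 0\le m\le k,\quad 0\le t\le T,
\end{equation}
with $C$ independent of $T$.

\subsection{The linear system with variable coefficients}
In this paragraph $\Theta=(g,b,c)$ is a \emph{given} smooth function on $[0,\infty)\times\overline\Omega$, with the above symmetries and $|g|\le\eta_0$. The sources $f,r$ are smooth, with $r\wedge n=0$ on $\Gamma$. A solution of \eqref{sys} is always understood to be smooth on $[0,\infty)\times\overline\Omega$, with $u|_\Gamma=0$ and $h(t)\in D(M)$. The next lemma is proved in the appendix.

\begin{lem}\label{exist}
Consider a formal power series in $t$ whose coefficients are smooth on $\overline\Omega$ and belong to $H_0^1\times D(M)$. If it solves \eqref{sys} formally, with $f=r=0$, then it is the Taylor series at $t=0$ of a solution.
\end{lem}

\begin{lem}\label{energy}
Every solution of \eqref{sys} satisfies
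\[
\frac{d}{dt}\EE(u,h)\le C\big(|\Theta|_3+|\Theta|_3^2\big)\|Z\|^2+C\|f\|\,\|Z\|+C\|r\|^2 .
\]
\end{lem}

\begin{proof}
Take the scalar product of the two equations with $\partial_tu$ and $\kappa h$, and add. The terms containing $B$ cancel. We integrate by parts in the terms containing $g$, using its symmetries and $\partial_tu|_\Gamma=0$. This gives
\begin{multline*}
\frac d{dt}\EE+\frac\kappa\beta\|\curl h\|^2\le C\|\nabla_{t,y}g\|_{L^\infty}\|Z\|^2+\|f\|\,\|Z\|\\
+C\big(\|\Theta\|_{L^\infty}\|Z\|+\|r\|\big)\|\curl h\| .
\end{multline*}
The factor $\|\curl h\|$ is absorbed by Young's inequality.
\end{proof}

From now on in this paragraph, $f=r=0$. Set $E_k=\sum_{l\le k}\|\partial_t^lZ\|$.

\begin{lem}\label{recover}
For $k\geq N$ we have $|Z(t)|_k\le CE_k(t)$, where $C$ depends only on $k$ and on a bound for $|\Theta(t)|_{k-1}$.
\end{lem}

\begin{proof}
Since $|Z|_0=E_0$, it suffices to prove $|Z|_m\le C(E_k+|Z|_{m-1})$ for $1\le m\le k$.

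For $l\le m-2$, the second equation, \eqref{ell} and \eqref{prod} give
\[
\|\partial_t^lh\|_{H^{m-l}}\le C\big(|\partial_th|_{m-2}+|\partial_tu\wedge B+c\,\partial_tu|_{m-1}\big)\le C|Z|_{m-1}.
\]
Next, differentiate the same equation $m-1$ times in $t$, and take its scalar product with $\partial_t^{m-1}h$. This gives $\|\partial_t^{m-1}h\|_{H^1}\le C(E_k+|Z|_{m-1})$. Since $\|\partial_t^mh\|\le E_k$, we obtain $|h|_m\le C(E_k+|Z|_{m-1})$.

For $l\le m-1$, the first equation gives
\begin{multline*}
L_g\partial_t^lu=(I+g^{00})\partial_t^{l+2}u+2\sum_{j\ge1}g^{0j}\partial_j\partial_t^{l+1}u+[\partial_t^l,g^{ij}]\partial_i\partial_ju\\
-\partial_t^l\big(\kappa\curl h\wedge B+b\curl h\big).
\end{multline*}
The commutator vanishes if $l=0$. Otherwise, by \eqref{prod}, its norm in $H^{m-1-l}$ is at most $C|\partial_tg|_{k-2}|u''|_{m-2}\le C|Z|_{m-1}$. The elliptic estimate of Lemma \ref{rough} thus yields
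\[
\|\partial_t^lu\|_{H^{m+1-l}}\le C\big(\|\partial_t^{l+1}u\|_{H^{m-l}}+\|\partial_t^{l+2}u\|_{H^{m-1-l}}+|h|_m+|Z|_{m-1}\big).
\]
For $l=m$ and $l=m+1$, the norm $\|\partial_t^lu\|_{H^{m+1-l}}$ is at most $CE_k$. We conclude by descending induction on $l$.
\end{proof}

\begin{lem}\label{high}
Let $k\ge N$, $k_*=\lfloor(k+1)/2\rfloor+2$, and $G_k=|\Theta|_{k_*}|Z|_k+|\Theta|_k|Z|_{k_*}$. Then
\[
|Z(t)|_k^2\le C|Z(0)|_k^2+C\int_0^t\big(G_k|Z|_k+G_k^2\big)\,ds,
\]
where $C$ depends only on $k$ and on a bound for $\sup_t|\Theta(t)|_{k-1}$.
\end{lem}

\begin{proof}
For $l\le k$, the pair $\partial_t^l(u,h)$ solves \eqref{sys} with the sources
\[
f_l=-[\partial_t^l,g^{ij}]\partial_i\partial_ju+[\partial_t^l,b]\curl h,\qquad r_l=[\partial_t^l,c]\partial_tu,
\]
and $r_l$ vanishes on $\Gamma$. These are sums of products $\partial^\gamma\Theta\,\partial^{\gamma'}Z$ with $|\gamma|,|\gamma'|\le k$ and $|\gamma|+|\gamma'|\le k+1$. We bound the factor of lower order in $L^\infty$, and obtain $\|f_l\|+\|r_l\|\le CG_k$. It remains to sum the inequalities of Lemma \ref{energy} over $l$, and to use Lemma \ref{recover}.
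\end{proof}

The next lemma is where \eqref{C} is used. The source terms in Duhamel's formula need not belong to $D(\AAA^k)$, so we apply that formula to a high time derivative of the solution.

\begin{lem}\label{low}
Let $p\ge1$ be an integer, $J=12p$, and $\Pi=|\Theta|_{J+1}|Z|_{J+1}$. Then
\[
|Z(t)|_0\le C_p\Big((1+t)^{-p}|Z(0)|_J+\Pi(t)+\int_0^t(1+t-s)^{-p}\,\Pi(s)\,ds\Big).
\]
\end{lem}

\begin{proof}
The function $V=(u,\partial_tu,h)$ is smooth with values in $D(\AAA)$, and
\begin{equation}\label{abstract}
\partial_tV+\AAA V=\FF,\qquad \FF=\big(0,\ -g^{ij}\partial_i\partial_ju+b\curl h,\ \curl(c\,\partial_tu)\big)\in X .
\end{equation}
By \eqref{prod}, $\|\partial_t^l\FF\|_X\le C\Pi$ for $l\le J$. Iterating the identity $V=\AAA^{-1}(\FF-\partial_tV)$, we get
\[
V=\sum_{l<J}(-1)^l\AAA^{-l-1}\partial_t^l\FF+(-1)^J\AAA^{-J}\partial_t^JV .
\]
The sum is $O(\Pi(t))$ in $X$. For the last term, Duhamel's formula gives
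\[
\AAA^{-J}\partial_t^JV(t)=e^{-t\AAA}\AAA^{-J}\partial_t^JV(0)+\int_0^te^{-(t-s)\AAA}\AAA^{-J}\partial_t^J\FF(s)\,ds,
\]
and $\|e^{-t\AAA}\AAA^{-J}\|\le C(1+t)^{-p}$ by Theorem \ref{th2}\,a).
\end{proof}

\begin{prop}\label{global}
There exist $\eta,C_*>0$ such that, if $\nn\Theta\le\eta$, every solution of \eqref{sys} with $f=r=0$ satisfies $\nn Z\le C_*|Z(0)|_N$.
\end{prop}

\begin{proof}
Assume $\eta\le1$. Fix $T\ge1$, and let $a<\infty$ be the supremum defining $\nn Z$, restricted to $[0,T]$. We have $N_*=42$. By \eqref{interp}, on $[0,T]$,
\[
|Z|_{42}\le Ca(1+t)^{-5/4},\qquad|Z|_{37}\le Ca(1+t)^{-3/2}.
\]
The same bounds hold for $\Theta$, with $\eta$ in place of $a$. Hence $G_N\le C\eta a(1+t)^{-5/4}$, and Lemma \ref{high} gives
\[
|Z(t)|_N^2\le C|Z(0)|_N^2+C\eta a^2 .
\]
In Lemma \ref{low} take $p=3$, so that $J+1=37$ and $\Pi\le C\eta a(1+t)^{-3}$. This gives
\[
(1+t)^3|Z(t)|_0\le C|Z(0)|_N+C\eta a .
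\]
Thus $a\le C|Z(0)|_N+C\eta^{1/2}a$, with $C$ independent of $T$. We choose $\eta$ small and let $T\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}
Consider admissible data, with $0<\eps\le\eps_0$. Let $(\hat u,\hat h)$ be the formal power series in $t$ which solves \eqref{NL}, and let $\sum_lZ_lt^l/l!$ be the corresponding series for $Z$. The coefficients of $\hat h$ belong to $D(M)$. Indeed they satisfy \eqref{BC}, and each of them, after the first, is the curl of a field with zero tangential trace.

The equations express $\partial_tZ$ as a smooth function of $(Z,\nabla Z,\nabla^2Z)$ vanishing at the origin. Hence $\|Z_l\|_{H^{3N-2l}}\le C\eps$ for $l\le N$.

\subsubsection*{First step: iteration}
Let $\theta\in C_0^\infty(-1,1)$ be equal to $1$ near $0$, and set
\[
Z^0=\sum_{l\geq0}\theta(t/\tau_l)\,\frac{t^l}{l!}\,Z_l .
\]
We take $\tau_l=1$ for $l\le N$. For $l>N$ we take $\tau_l$ so small that the series converges in $C^\infty$ and that these terms contribute at most $\eps$ to $\nn{Z^0}$. Then $\nn{Z^0}\le C\eps$.

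Suppose that $Z^\nu$ is smooth, with Taylor series $\sum Z_lt^l/l!$. Then $(\hat u,\hat h)$ formally solves the linear system \eqref{sys} with $\Theta=\Theta^\nu:=\Phi(Z^\nu)$ and $f=r=0$. Lemma \ref{exist} provides a solution $(u^{\nu+1},h^{\nu+1})$, and the corresponding $Z^{\nu+1}$ has the same Taylor series.

By \eqref{comp}, $\nn{\Theta^\nu}\le C\nn{Z^\nu}$ as long as $\nn{Z^\nu}\le1$. If $\eps_0$ is small enough, Proposition \ref{global} and an induction give
\begin{equation}\label{unif}
\nn{Z^\nu}\le C\eps\qquad\text{for all }\nu .
\end{equation}

\subsubsection*{Second step: higher derivatives}
We show, without reducing $\eps_0$ further, that
\begin{equation}\label{allk}
\sup_{\nu}\,\sup_{t\ge0}|Z^\nu(t)|_k<\infty\qquad\text{for every }k .
\end{equation}
This holds for $k=N$. Let $k>N$, and assume it for $k-1$. Then $|\Theta^\nu|_{k-1}$ is uniformly bounded and $|\Theta^\nu|_k\le C|Z^\nu|_k$, by \eqref{comp}. Since
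\[
3\Big(1-\frac{k_*}{k-1}\Big)\ge\frac{3(k-7)}{2(k-1)}\ge\frac54,
\]
\eqref{unif} and \eqref{interp} give $|Z^\nu|_{k_*}+|\Theta^\nu|_{k_*}\le C(1+t)^{-5/4}$. The number $|Z^{\nu}(0)|_k$ does not depend on $\nu$. Lemma \ref{high} therefore yields
\[
|Z^{\nu+1}(t)|_k^2\le C+C\int_0^t(1+s)^{-5/4}\big(|Z^{\nu+1}|_k^2+|Z^\nu|_k^2\big)\,ds,
\]
with $C$ independent of $\nu$. Gronwall's lemma, applied to $\max_{\nu'\le\nu}|Z^{\nu'}(t)|_k^2$, proves \eqref{allk}.

\subsubsection*{Third step: convergence and uniqueness}
For $\nu\ge1$, the difference $(u^{\nu+1}-u^\nu,h^{\nu+1}-h^\nu)$ solves \eqref{sys} with coefficients $\Theta^\nu$ and zero data. Its sources satisfy
\[
\|f\|+\|r\|\le C|Z^\nu|_3\,\|\Theta^\nu-\Theta^{\nu-1}\|\le C\|Z^\nu-Z^{\nu-1}\| .
\]
By Lemma \ref{energy}, for $t\le T$,
\[
\|(Z^{\nu+1}-Z^\nu)(t)\|^2\le C_T\int_0^t\|(Z^\nu-Z^{\nu-1})(s)\|^2\,ds .
\]
So $Z^\nu$ converges in $C([0,T];L^2)$. By \eqref{allk} and interpolation, it converges in $C^\infty([0,T]\times\overline\Omega)$, for every $T$. The limit solves \eqref{sys} with $\Theta=\Phi(Z)$ and $f=r=0$. It satisfies $\nn Z\le C\eps$, which contains \eqref{main}. For small $\eps_0$ it takes its values well inside the region where $\Phi$ was not modified, so it solves \eqref{NL}--\eqref{BC}.

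Any other smooth solution with the same data satisfies $h(t)\in H$, by the induction equation. The same difference estimate and Gronwall's lemma show that it coincides with ours as long as it stays in that region. By continuity, the two solutions coincide for all $t$.

\subsubsection*{Fourth step: decay}
By \eqref{allk} and \eqref{comp}, all the norms $|Z(t)|_k$ and $|\Phi(Z)(t)|_k$ are bounded in $t$. Suppose that $|Z|_0=O(t^{-p})$ for an integer $p\ge3$; this is true for $p=3$. By \eqref{interp} with $k$ large,
\[
|Z|_m+|\Phi(Z)|_m=O(t^{-3p/4})\qquad\text{for every }m.
\]
In Lemma \ref{low}, applied with $p+1$ in place of $p$, we thus have $\Pi=O(t^{-3p/2})=O(t^{-p-1})$. Hence $|Z|_0=O(t^{-p-1})$. By induction, every norm $|Z|_m$ decays faster than any power of $t$. The Sobolev and Poincar\'e inequalities complete the proof of Theorem \ref{th1}\,a). \qed

\section{Necessary condition}\label{s5}

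Assume that \eqref{C} fails. Then $A(\xi)B=a(\xi)B$ for all $\xi$, where $a(\xi)=A(\xi)B\cdot B/|B|^2$ is a positive definite quadratic form. Let $\phi$ be any finite energy solution of
\[
\partial_t^2\phi=a(\nabla)\phi,\qquad\phi|_\Gamma=0 .
\]
The pair $(u,h)=(\phi B,0)$ solves \eqref{LIN}, \eqref{BC}, and its energy is constant. This proves Theorem \ref{th2}\,b).

Now fix a non-zero $\phi_0\in C_0^\infty(\Omega)$, and let $V_0=(\phi_0B,0,0)$. By the above, $\|e^{-t\AAA}V_0\|_X=\|V_0\|_X$ for all $t$. The data $\delta V_0$ are admissible for small $\delta>0$. Suppose that they give global solutions $V^\delta$ of \eqref{NL}--\eqref{BC} satisfying \eqref{main}.

Then $Z$ is $O(\delta)$ in $H^{80}$, uniformly in $t$. By the first equation of \eqref{sys}, $\partial_t^2u$ is $O(\delta)$ in $L^2$. So $V^\delta$ solves \eqref{abstract} with $\|\FF\|_X\le C\delta^2$. By Duhamel's formula and \eqref{main},
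\[
\delta\|V_0\|_X=\|e^{-t\AAA}\delta V_0\|_X\le\|V^\delta(t)\|_X+Ct\delta^2\le C\delta(1+t)^{-3}+Ct\delta^2 .
\]
We divide by $\delta$, let $\delta\to0$, and then let $t\to\infty$. This gives $V_0=0$, a contradiction, and proves Theorem \ref{th1}\,b). \qed

\section{Appendix}

\subsection{An elliptic estimate}
The following estimate is classical. We recall its proof because the second step above requires that $\eta_0$ be independent of the order of differentiation.

\begin{lem}\label{rough}
Let $|g|\le\eta_0$, $p\ge4$ and $0\le m\le p$. For $w\in H^{m+2}\cap H_0^1$,
\[
\|w\|_{H^{m+2}}\le C\|L_gw\|_{H^m},
\]
where $C$ depends only on $p$ and on a bound for $\|g\|_{H^p}$.
\end{lem}

\begin{proof}
The case $m=0$ follows from \eqref{ell} and the choice of $\eta_0$. Assume the result for $m-1$, and let $Y$ be a smooth vector field tangent to $\Gamma$. Then $Yw\in H_0^1$. The commutator $[L_g,Y]$ has order two and coefficients in $H^{p-1}$. The induction hypothesis and \eqref{prod} give
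\[
\|Yw\|_{H^{m+1}}\le C\|L_gw\|_{H^m}+C\|w\|_{H^{m+1}}\le C\|L_gw\|_{H^m}.
\]
It remains to bound the second normal derivative of $w$ in $H^m$, near $\Gamma$. Its coefficient in $L_g$ is an invertible matrix, whose inverse is bounded in $H^p$. This derivative is therefore controlled by $L_gw$ and by the terms already estimated.
\end{proof}

\subsection{Proof of lemma \ref{exist}}
By Borel's construction, the formal series is the Taylor series of a smooth pair with values in $H_0^1\times D(M)$. We subtract this pair from the unknown. The error in the second equation is a smooth function $e$ with values in $H$. It can be written $e=\curl r$ with $r=\curl M^{-1}e$, and $r\wedge n=0$ on $\Gamma$. We are thus reduced to solving \eqref{sys} with zero data, and with smooth sources $f,r$ vanishing to infinite order at $t=0$.

Consider the Galerkin approximations built on the eigenfunctions of $L$ and of $M$. They solve linear differential equations, since $I+g^{00}\ge\frac12I$. All their time derivatives vanish at $t=0$. We denote them again by $(u,h)$, and work on $[0,T]$, with constants independent of the approximation.

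Differentiate the two equations $l$ times in $t$. Test the second one with $\partial_t^lh$ and the first one with $L\partial_t^lu$; both belong to the Galerkin spaces. Using $\|(L-L_g)w\|\le\frac12\|Lw\|$, we obtain by induction on $l$
\begin{equation}\label{gal}
\|\partial_t^lh\|_{H^1}+\|\partial_t^lu\|_{H^2}\le C_{l,T}(1+E_{l+1}).
\end{equation}
The commutators $f_l,r_l$ in the proof of Lemma \ref{high} are therefore at most $C_{l,T}(1+E_l)$ in $L^2$. Lemma \ref{energy} applies to the approximations, since its proof only uses the test functions $\partial_tu$ and $h$. With Gronwall's lemma, it bounds every $E_l$ on $[0,T]$.

By \eqref{gal}, a subsequence converges weakly to a weak solution, all of whose time derivatives are locally bounded in $t$ with values in $(H^2\cap H_0^1)\times(H\cap H^1)$ and vanish at $t=0$. Every other term of the second equation lies in $H$, so $h(t)\in D(M)$.

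Suppose now that all time derivatives of $(u,h)$ are locally bounded in $H^m\times H^{m-1}$, for some $m\ge2$. By the second equation and \eqref{ell}, those of $h$ are locally bounded in $H^{m+1}$. Next, use the formula for $L_g\partial_t^lu$ in the proof of Lemma \ref{recover}, with the additional term coming from $f$. By the regularity theorem for strongly elliptic systems with smooth coefficients, and by induction on $l$, each $\partial_t^lu$ is locally bounded in $H^{m+1}$. The solution is thus smooth on $[0,\infty)\times\overline\Omega$. \qed

\end{document}
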